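\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\diam}{diam}
\newcommand{\olambda}{\overline{\lambda}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Precompactness of quasi-Einstein SMMS]{The density of a quasi-Einstein
smooth metric measure space and precompactness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{smooth metric measure space, quasi-Einstein metric, precompactness,
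singular set}
\subjclass[2020]{Primary 53C21; Secondary 53C23, 53C25}

\begin{abstract}
We show that a lower bound on the weighted volume alone makes the space of
compact quasi-Einstein smooth metric measure spaces precompact, uniformly for
dimensional parameters $m\in[\delta,\infty]$ and any $\delta>0$. In the
conformal scale with Riemannian measure, pointed limits are smooth outside a
set of codimension four, and are orbifolds in dimension four. In the
quasi-Einstein scale with $m$ bounded, limits are compact and smooth outside a
set of codimension three. Both codimensions are attained. This removes the
curvature hypothesis and the restriction $m>1$ from a theorem of Case. The main
new tool is a Lipschitz estimate for the potential which holds across $m=1$.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

A smooth metric measure space (SMMS) $(M^n,h,v^m\dvol_h)$ is quasi-Einstein if
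$\Ric-mv^{-1}\nabla^2v$ is a constant multiple of $h$. This equation describes
Einstein metrics when $m=0$, bases of Einstein warped products when $m\geq2$ is
an integer, and gradient Ricci solitons when $m=\infty$. One would like a
compactness theory which treats all values of $m$ together.

The first result of this kind is due to Case~\cite[Theorem~6.2]{Case}, and
extends the orbifold compactness theorems for Einstein
metrics~\cite{Anderson89,BKN}. It concerns sequences of compact quasi-Einstein
SMMS, viewed in the conformal scale $g=v^{-2}h$. There are three hypotheses: the
parameters $m_i$ tend to some $m>1$, the renormalized energy $\olambda$ is
bounded away from zero, and the weighted Weyl curvature is bounded in
$L^{n/2}$. The conclusion is that a subsequence converges to a compact orbifold.
Whether the condition on $m_i$ can be weakened is left open there.

The curvature hypothesis has since been removed for Einstein metrics and for
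solitons. Cheeger and Naber~\cite{CN} proved that noncollapsed limits with
bounded Ricci curvature are regular outside a set of codimension four. Using a
conformal change of Z.~Zhang~\cite{Zhang}, Haslhofer and M\"uller~\cite{HM}
deduced orbifold compactness for four-dimensional shrinking solitons from an
entropy bound. Solitons of all dimensions are treated by Li, Li and
Wang~\cite{LLW} and by Huang, Li and Wang~\cite{HLW}. Q.~Zhang and Zhu~\cite{ZZ}
considered bounded Bakry-\'Emery Ricci curvature, assuming a gradient bound for
the potential.

In this article we prove precompactness for every limiting parameter
$m\in(0,\infty]$ and with no curvature hypothesis (Theorem~\ref{thm:main}). The
only assumption is a lower bound for the normalized weighted volume $\Theta$,
which we call the density. It follows from a lower bound for $\olambda$, and it
is necessary for the conclusion. The pointed limits of the metrics $g$ are smooth
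outside a closed set of codimension four, and they are orbifolds when $n=4$. They
are compact exactly when the volumes stay bounded. In particular, Case's theorem
holds as stated with $m>0$ in place of $m>1$ (Corollary~\ref{cor:case}), and it
is false for $m=0$. For finite $m$ we also control the limit of the
quasi-Einstein metrics $h$ themselves. There the potential $v$ may vanish, but
only on a set of codimension at least three.

For $m>1$, the pointed statement follows by combining the method used for
solitons with Case's estimate $|\nabla v|^2\leq(m-1)^{-1}$. No estimate for
$\nabla v$ which is uniform as $m\to1$ can be local, as the example of a
hemisphere shows. We obtain such an estimate on closed manifolds by a blow-up
argument. The entropy of the heat kernel shows that the measure
$v^{m-2}\dvol_h$ has dimension $m+n-2$ near the points where $v$ is small. If the
estimate failed, this measure would concentrate on a Euclidean factor of a
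collapsed cone, and that factor has dimension at most $n-2$.

Section~\ref{sec:review} fixes notation and states the results that we quote.

Section~\ref{sec:lip} contains the Lipschitz estimate.

Section~\ref{sec:zero} bounds the dimension of the set on which the limiting
potential vanishes.

Section~\ref{sec:precpt} states the precompactness theorem, discusses its
sharpness, and completes the proof. The removal of isolated singularities is
carried out in the appendix.

\section{Background on Quasi-Einstein SMMS}
\label{sec:review}

Throughout, $M^n$ is closed and connected, $n\geq3$, and $N=m+n$. Dimension
means Hausdorff dimension, and a set of negative dimension is empty.

\subsection{Three Conformal Scales}

Let $(M^n,g,1^m\dvol)$ be a SMMS with characteristic constant one which admits a
quasi-Einstein scale $u=e^{f/(N-2)}$ with quasi-Einstein constant $\lambda$.
By~\cite[Section~2.2]{Case}, this means that
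\begin{equation}
\label{eqn:g}
\Ric+\nabla^2f+\frac{df\otimes df}{N-2}=g,\qquad \Delta f-|\nabla f|^2=F(f),
\end{equation}
where $F(f)=(N-2)(\lambda u^{-2}-1)$. Integrating the second equation against
$e^{-f}$ gives $\lambda\int u^{-N}=\int e^{-f}$. Hence $\lambda>0$, and we can
arrange $\lambda=1$ by adding a constant to $f$. We then call $(M,g,f,m)$ a
\emph{normalized solution}. For $m=\infty$ this means a shrinking soliton with
$F(f)=-2f$. At a minimum point $p$ of $f$, a normalized solution has $f(p)\leq0$.

The quasi-Einstein SMMS itself is given by
\[ h=u^{-2}g,\qquad v=u^{-1},\qquad e^{-\phi}=v^m,\qquad
\mm=e^{-\phi}\dvol_h . \]
With $L=\Delta_h-\langle\nabla\phi,\nabla\cdot\rangle$, the equations become
\begin{equation}
\label{eqn:h}
\Ric_h-mv^{-1}\nabla^2v=\lambda h,\qquad L\log v=v^{-2}-\lambda ,
\end{equation}
and $|\nabla f|_g=(N-2)|\nabla v|_h$. The rescaling $(h,v)\mapsto(c^2h,cv)$
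leaves $g$ fixed and replaces $(\lambda,\mm)$ by $(c^{-2}\lambda,c^N\mm)$. When
$m=\infty$ we put $h=g$ and $\phi=f$.

Following Z.~Zhang~\cite{Zhang}, we also use
$\tilde g=e^{-2f/(n-2)}g=e^{-2\phi/(n-2)}h$. The conformal transformation laws
give
\begin{equation}
\label{eqn:tilde}
\begin{split}
\Ric_{\tilde g}&=\Big(\frac1{n-2}-\frac1{N-2}\Big)df\otimes df
 +\Big(1+\frac{F(f)}{n-2}\Big)e^{\frac{2f}{n-2}}\tilde g,\\
\Delta_{\tilde g}f&=e^{\frac{2f}{n-2}}F(f).
\end{split}
\end{equation}
For $m<\infty$ the first equation reads
\begin{equation}
\label{eqn:tilde2}
(n-2)\Ric_{\tilde g}=m(N-2)\,d\log v\otimes d\log v
 +\big((N-2)\lambda-mv^{-2}\big)h .
\end{equation}

\begin{defn}
The \emph{density} of a normalized solution is
\[ \Theta=(2\pi e)^{-n/2}\int_Me^{-f}\dvol_g=(2\pi e)^{-n/2}\,\mm(M). \]
\end{defn}

For $m=\infty$ this is the central density of Cao, Hamilton and
Ilmanen~\cite{CHI}. We need two facts from~\cite{Case}. The first
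is~\cite[Proposition~4.4 and Section~3.2]{Case}: the renormalized energy
satisfies
\begin{equation}
\label{eqn:energy}
\olambda(g,1^m\dvol)\leq\Theta .
\end{equation}
The second is the gradient estimate~\cite[Corollary~2.19]{Case}:
\begin{equation}
\label{eqn:case}
|\nabla v|_h^2+\frac{\lambda v^2}{N-1}\leq\frac1{m-1}\qquad\text{if }1<m<\infty .
\end{equation}
Its analogue for $m=\infty$ is $2f+n-|\nabla f|^2=R\geq0$. Using
$e^{-x}\geq1-x$, we see that normalized solutions satisfy
\begin{equation}
\label{eqn:case2}
|\nabla f|_g^2\leq2f+n^2\qquad\text{if }2\leq m\leq\infty .
\end{equation}

\subsection{Comparison Geometry}

Let $d$ be the $h$-distance from a point $x$. Along a minimizing geodesic from
$x$ we have~\cite{WW}
\begin{equation}
\label{eqn:ww}
(Ld)'\leq-\lambda,\qquad\text{and}\qquad
Ld\leq\frac{n-1}d+a\quad\text{if }|\nabla\phi|\leq a\text{ along the geodesic}.
\end{equation}
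Suppose now that $m<\infty$. Then $\diam(M,h)\leq\pi\sqrt{(N-1)/\lambda}$ and
$Ld^2\leq2N$, and the Bishop--Gromov ratio $r^{-N}\mm(B(x,r))$ is
nonincreasing; see~\cite{WW}. By~\cite[Theorem~1.1]{JLZ}, the heat kernel $q_t$
of $L$ based at $x$ satisfies
\begin{equation}
\label{eqn:gauss}
\frac{e^{-d^2/3t}}{C\,\mm(B(x,\sqrt t))}\leq q_t\leq
\frac{C\,e^{-d^2/5t}}{\mm(B(x,\sqrt t))},
\end{equation}
where $C$ depends only on an upper bound for $N$.

\subsection{Limit Spaces}

Pointed measured Gromov--Hausdorff limits of the spaces $(M,h,\mm)$, with
$N_i\to N<\infty$, are $\mathrm{RCD}(0,N)$ spaces; see~\cite{GMS}. We use two
properties of such a space $(X,d,\mm)$.

\begin{thm}[\cite{Gigli,DG}]
\label{thm:rcd}
If $X$ contains a line, then it is the metric measure product of $\bR$ with
either a point or an $\mathrm{RCD}(0,N-1)$ space. If $r^{-N}\mm(B(z,r))$ is
constant for $r>0$, then $X$ is a metric cone with vertex $z$.
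\end{thm}

The next theorem collects results of Anderson~\cite{Anderson90}, Cheeger and
Colding~\cite{CC}, and Cheeger and Naber~\cite{CN}. As in~\cite{HM,Zhang}, we
use them in their local form.

\begin{thm}
\label{thm:ricci}
Let $U_i$ be relatively compact geodesic balls of a fixed radius in Riemannian
$n$-manifolds, with $|\Ric|\leq C$ on $U_i$. Suppose that $U_i$ converges to an
open ball $U$ in the Gromov--Hausdorff sense.
\begin{enumerate}
\item If $\Vol(U_i)\to0$, then $\dim U\leq n-1$.
\item If $\Vol(U_i)\geq c>0$, then the set $\mS\subset U$ of points with a
non-Euclidean tangent cone is closed, and $\dim\mS\leq n-4$. Off $\mS$ the
convergence is $C^{1,\alpha}$ in harmonic coordinates.
\item Suppose in {\rm(2)} that $\int|\Rm|^{n/2}$ is uniformly bounded on each
smaller ball, which is automatic if $n=4$. Then $\mS$ is discrete. Each of its
points has a neighborhood $B^n/\Gamma$, with $\Gamma\subset O(n)$ finite and
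acting freely on $S^{n-1}$, such that the lifted metric extends continuously to
$B^n$.
\end{enumerate}
\end{thm}

\begin{lem}
\label{lem:smooth}
In Theorem~\ref{thm:ricci}(2), suppose that the metrics solve~\eqref{eqn:tilde},
that $|f_i|+|\nabla f_i|\leq C$, that $m_i$ converges in $[0,\infty]$, and that
$F_i$ converges locally smoothly. Then, along a subsequence, the metrics and the
functions $f_i$ converge smoothly off $\mS$. In case {\rm(3)} the limit is a
smooth orbifold solution of~\eqref{eqn:tilde}.
\end{lem}

\begin{proof}
In harmonic coordinates~\eqref{eqn:tilde} is an elliptic system for
$(\tilde g,f)$, so the first claim follows from Schauder estimates. Near an
orbifold point, annuli of radius $r$ rescale to flat annuli as $r\to0$, so their
harmonic radius is at least $cr$. The same estimates then give
$|\Rm|=o(r^{-2})$, and $|\nabla^2f|=O(r^{-1})$ because $f$ is Lipschitz. Now
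apply Proposition~\ref{prop:removable}.
\end{proof}

\section{A Lipschitz Estimate for the Potential}
\label{sec:lip}

Fix $\delta,\theta>0$. Let $\mQ$ be the class of all rescalings $(M,h,v)$ of
normalized solutions with $\delta\leq m\leq\delta^{-1}$ and $\Theta\geq\theta$.
In this section and the next, all quantities refer to $h$. Unless stated
otherwise, the positive constants $c,C$ depend only on $n,\delta,\theta$. The
diameter bound and the Bishop--Gromov inequality give
\begin{equation}
\label{eqn:lower}
\mm(B(x,r))\geq cr^N\qquad\text{for }r\leq\lambda^{-1/2}.
\end{equation}
Define
\[ \rho(x)=\min_{y\in M}\big(v(y)+d(x,y)\big), \]
the largest $1$-Lipschitz function below $v$. By~\eqref{eqn:h} we have
$\min v\leq\lambda^{-1/2}$, so
\begin{equation}
\label{eqn:rho}
\rho\leq C\lambda^{-1/2}.
\end{equation}

\begin{thm}
\label{thm:lip}
Every member of $\mQ$ satisfies $v\leq C\rho$ and $|\nabla v|\leq C$.
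\end{thm}

\subsection{Estimates at the Scale $\rho$}

Part (1) of the next lemma is a Cheng--Yau estimate; compare~\cite{CaseNon}.

\begin{lem}
\label{lem:rho}
The following hold on members of $\mQ$.
\begin{enumerate}
\item $|\nabla\log v|\leq C/\rho$.
\item $\mm(B(x,r))\leq Cr^N$ for $r\geq\rho(x)$.
\item If $d(x,y)\leq K\min\{\rho(x),\rho(y)\}$, then $v(x)\leq C_Kv(y)$, where
$C_K$ depends also on $K$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\ell=\log v$, $Q=|\nabla\ell|^2$ and $r=\rho(x)/2$, so that $v\geq r$
on $B(x,r)$. Since $\Ric+\nabla^2\phi=\lambda h+m\,d\ell\otimes d\ell$, the
Bochner formula and~\eqref{eqn:h} give $LQ\geq2mQ^2-4r^{-2}Q$ on this ball. Let
$\psi=r^2-d(x,\cdot)^2$. At a positive maximum of $\psi^2Q$ in the ball, using
Calabi's barrier if necessary,
\[ 0\geq\psi^2LQ+Q\big(2\psi L\psi-6|\nabla\psi|^2\big)
 \geq Q\big(2m\psi^2Q-(4N+28)r^2\big). \]
Hence $Q(x)\leq(2N+14)/(mr^2)$.

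(2) Choose $y$ with $\rho(x)=v(y)+d(x,y)$, and put $s=v(y)\leq r$. Since $\rho$
is $1$-Lipschitz, $\rho(y)=s$. By (1), $|\nabla\phi|\leq C/s$ on $B(y,s/2)$.
Then~\eqref{eqn:ww} gives $\mm(B(y,s/2))\leq Cv(y)^ms^n=Cs^N$. Apply the
Bishop--Gromov inequality at $y$, and note that $B(x,r)\subset B(y,2r)$.

(3) Rescale so that $\min\{\rho(x),\rho(y)\}=1$, and let $\gamma$ be a
minimizing geodesic from $x$ to $y$. By (1), $\ell'$ is bounded within distance
$1/2$ of the endpoints. We have
$\Ric(\gamma',\gamma')\geq m(\ell''+\ell'^2)$. The second variation formula
therefore gives
\[ m\int(\eta\ell'-\eta')^2\leq(N-1)\int\eta'^2 \]
for all $\eta$ vanishing at the endpoints. If $\gamma$ has length greater than
one, take $\eta$ linear on the two end segments of length $1/2$ and equal to one
between them. This bounds $\int\ell'^2$, and hence $\int|\ell'|$, on the middle
segment.
\end{proof}

\subsection{The Entropy of the Heat Kernel}

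Let $q=q_t$ be the heat kernel based at $x$, and set
\[ H(t)=\int q\log q\,d\mm,\qquad I(t)=\int|\nabla\log q|^2q\,d\mm,\qquad
b(t)=-\int qL\phi\,d\mm . \]
The following is the usual entropy computation (cf.~\cite{BE,Ni}), except that
we keep the $n$ and the $m$ directions separate.

\begin{lem}
\label{lem:heat}
For any solution with $0<m\leq\infty$, we have $H'=-I$ and
\begin{equation}
\label{eqn:heat}
I'\leq-2\lambda I-\frac2n(I-b)^2-\frac2mb^2 .
\end{equation}
\end{lem}

\begin{proof}
The first identity is an integration by parts. The Bochner formula gives
\[ I'=-2\int\Big(|\nabla^2\log q|^2+\lambda|\nabla\log q|^2
 +\frac1m\langle\nabla\phi,\nabla\log q\rangle^2\Big)q\,d\mm . \]
With respect to the probability measure $q\,d\mm$, the function
$\langle\nabla\phi,\nabla\log q\rangle$ has mean $b$, and $\Delta\log q$ has
mean $b-I$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{prop}
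\label{prop:flux}
Let $\nu=v^{-2}\mm$. There is a constant $C_0(n,\delta,\theta)$ such that, on
members of $\mQ$,
\[ cr^{N-2}\leq\nu(B(x,r))\leq Cr^{N-2}
\qquad\text{whenever }C_0\rho(x)\leq r\leq\lambda^{-1/2}. \]
\end{prop}

\begin{proof}
By~\eqref{eqn:h}, $b=m\int q\,d\nu-m\lambda$. Inequality~\eqref{eqn:heat}
implies $I'\leq-\frac2NI^2$, so $0\leq I\leq N/2t$. It also implies
$\int_{s^2}^{2s^2}b^2\,dt\leq\frac m2I(s^2)$. Hence $b(t)\leq Cs^{-2}$ for some
$t\in[s^2,2s^2]$. The lower bound in~\eqref{eqn:gauss} now gives
\begin{equation}
\label{eqn:nu}
\nu(B(x,s))\leq C(s^{-2}+\lambda)\,\mm(B(x,s))\qquad\text{for all }s>0 .
\end{equation}
With Lemma~\ref{lem:rho}(2), this proves the upper bound.

For the lower bound, rescale so that $r=1$ and $\lambda\leq1$. Suppose that
$\rho(x)^2\leq\eps<1$. Since $\frac2ny^2\geq\frac{2y}t-\frac n{2t^2}$ for all
real $y$, \eqref{eqn:heat} gives $(tI)'\leq-I+2b+\frac n{2t}$. Therefore
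\[ 2\int_\eps^1b\,dt\geq H(\eps)-H(1)-\frac n2\log\frac1\eps-\frac N2 . \]
By~\eqref{eqn:gauss} and~\eqref{eqn:lower}, $H(1)\leq C$. From $Ld^2\leq2N$ we
get $\int d^2q_t\,d\mm\leq2Nt$. With~\eqref{eqn:gauss} and
Lemma~\ref{lem:rho}(2), this gives $H(\eps)\geq\frac N2\log\frac1\eps-C$. Thus
\begin{equation}
\label{eqn:logs}
2\int_\eps^1b\,dt\geq\frac m2\log\frac1\eps-C .
\end{equation}
On the other hand, for $t\leq1$, \eqref{eqn:gauss}, \eqref{eqn:nu} and the
Bishop--Gromov inequality give
\[ \int_{M\setminus B(x,1)}q_t\,d\nu
 \leq C\sum_{j\geq0}\Big(\frac{2^{j+1}}{\sqrt t}\Big)^Ne^{-4^j/5t}\leq C . \]
Hence $b\leq C\eps^{-N/2}\nu(B(x,1))+C$ on $[\eps,1]$. None of the constants
depends on $\eps$. For $\eps=\eps(n,\delta,\theta)$ small, comparison
with~\eqref{eqn:logs} yields $\nu(B(x,1))\geq c$. Take $C_0=\eps^{-1/2}$.
\end{proof}

\subsection{Dimension Reduction}

Consider pointed members $(M_i,h_i,v_i,x_i)$ of $\mQ$ for which $\lambda_i$ and
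$\rho_i(x_i)$ are bounded. By~\eqref{eqn:lower}, Lemma~\ref{lem:rho}(2)
and~\eqref{eqn:nu}, a subsequence converges to an $\mathrm{RCD}(0,N)$ space
$(X,d,\mm)$, with $m_i\to m$, $\lambda_i\to\lambda$, $\rho_i\to\rho$ locally
uniformly, and $\nu_i\to\nu$ weakly. The measures are not renormalized. We call
$X$ a \emph{$\mQ$-limit}, and put $Z=\{\rho=0\}$.

The set $Z$ is determined by the metric measure structure:
\begin{equation}
\label{eqn:Z}
Z=\Big\{z\in X\colon\lim_{r\to0}r^{-N}\mm(B(z,r))<\infty\Big\}.
\end{equation}
Indeed, the limit is finite on $Z$ by Lemma~\ref{lem:rho}(2). Near a point
$z\notin Z$ the gradients $\nabla\phi_i$ are bounded. Then~\eqref{eqn:ww} gives
$\liminf_{r\to0}r^{-n}\mm(B(z,r))>0$, and $n<N$.

By a \emph{tangent cone} at $z\in Z$ we mean a pointed limit of
$(X,r_j^{-1}d,r_j^{-N}\mm,r_j^{-1}\rho,z)$ with $r_j\to0$. A diagonal argument
shows that it is a $\mQ$-limit with $\lambda=0$. Its Bishop--Gromov ratio at the
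base point is constant, so it is a metric cone by Theorem~\ref{thm:rcd}. The
next lemma is an instance of Federer's dimension reduction~\cite{Federer}.

\begin{lem}
\label{lem:federer}
Let $X$ be a $\mQ$-limit with $\mH^s(Z)>0$ for some $s\geq0$. By taking tangent
cones at points of the zero set finitely many times, we reach a $\mQ$-limit
$\bR^k\times Y$ with $\lambda=0$ and $k\geq s$. Here $Y$ is a metric cone with
vertex $o$, and the zero set is $\bR^k\times\{o\}$. Moreover, $Y$ is not a point.
\end{lem}

\begin{proof}
At $\mH^s$-almost every $z\in Z$ we have
$\limsup_{r\to0}r^{-s}\mH^s_\infty(Z\cap\overline B(z,r))>0$. The content
$\mH^s_\infty$ is upper semicontinuous under Hausdorff convergence of compact
sets. Hence some tangent cone at such a point again has $\mH^s(Z)>0$. We start
with this cone and $k=0$.

Suppose that we have reached a cone which is a metric measure product
$\bR^k\times Y$. By~\eqref{eqn:Z}, its zero set contains $\bR^k\times\{o\}$. If
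there is another point of $Z$, we take a tangent cone there. The ray of $Y$
through that point becomes a line, so the new cone splits off $\bR^{k+1}$ by
Theorem~\ref{thm:rcd}. As long as $k<s$, the set $\bR^k\times\{o\}$ is
$\mH^s$-null. In that case such a point exists, and we choose it and the cone so
as to keep $\mH^s(Z)>0$.

Balls about the vertex have measure proportional to $r^N$, so $k\leq N$. The
process therefore stops, with $k\geq s$. If $Y$ were a point, then $k=N$ and
$Z=\bR^N$. By Proposition~\ref{prop:flux}, every ball of radius $r$ in $\bR^N$
would have $\nu$-measure comparable to $r^{N-2}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lip}]
By Lemma~\ref{lem:rho}(1), it is enough to prove $v\leq C\rho$. Suppose instead
that $v_i(x_i)/\rho_i(x_i)\to\infty$, and rescale so that $\rho_i(x_i)=1$.
By~\eqref{eqn:rho}, we can pass to a $\mQ$-limit $X$. By Lemma~\ref{lem:rho}(3),
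\begin{equation}
\label{eqn:degenerate}
v_i\to\infty\quad\text{locally uniformly on }X\setminus Z .
\end{equation}
There are points within distance one of $x_i$ at which $v_i\leq1$, so
$Z\neq\emptyset$. Property~\eqref{eqn:degenerate} passes to a tangent cone at
$z\in Z$. To see this, choose the $j$-th index of the diagonal sequence so large
that $v_i\geq j$ on $B(z_i,jr_j)\cap\{\rho_i\geq r_j/j\}$, where $z_i\to z$.
By Lemma~\ref{lem:federer} with $s=0$, we may thus assume that $\lambda=0$,
$X=\bR^k\times Y$ and $Z=\bR^k\times\{o\}$.

By~\eqref{eqn:degenerate}, the measure $\nu$ is supported on $Z$. By
Proposition~\ref{prop:flux}, $\nu(B(z,r))$ is comparable to $r^{N-2}$ for all
$z\in Z$ and $r>0$. Hence $k=N-2$. Since $Y$ contains a ray,
\[ \dim(X\setminus Z)\geq k+1=N-1>n-1 . \]

Now let $y_i\to y\in X\setminus Z$ and $B_i=B(y_i,\rho(y)/4)$. The measures
$\mm_i(B_i)$ are bounded and $v_i^{m_i}\to\infty$ on $B_i$, so
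$\Vol_{h_i}(B_i)\to0$. Consider the metrics
$(v_i/v_i(y_i))^{2m_i/(n-2)}h_i$, which are constant multiples of $\tilde g_i$.
By Lemma~\ref{lem:rho}(1) and~\eqref{eqn:tilde2}, on $B_i$ they are uniformly
equivalent to $h_i$ and have uniformly bounded Ricci curvature.
Theorem~\ref{thm:ricci}(1) shows that $y$ has a neighborhood of dimension at most
$n-1$. As $y$ was arbitrary, this is a contradiction.
\end{proof}

\section{The Zero Set of the Limiting Potential}
\label{sec:zero}

By Theorem~\ref{thm:lip}, in any $\mQ$-limit we may assume that $v_i$ converges
to a Lipschitz function $v$, and then $Z=\{v=0\}$. On compact subsets of
$X\setminus Z$, the functions $f_i=-(N_i-2)\log v_i$ and their gradients are
bounded. By~\eqref{eqn:lower}, there is no collapse there.
Theorem~\ref{thm:ricci} and Lemma~\ref{lem:smooth} therefore show that
$(h_i,v_i)$ converges smoothly on $X\setminus Z$, away from a relatively closed
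set $\mS$ with $\dim\mS\leq n-4$. A continuous conformal factor does not change
tangent cones, so $\mS$ consists of the points of $X\setminus Z$ which have a
non-Euclidean tangent cone.

\begin{thm}
\label{thm:zero}
Every $\mQ$-limit satisfies $\dim Z\leq n-3$.
\end{thm}

For $m>1$, the half-space $\{x_n\geq0\}\subset\bR^n$ with $v=x_n/\sqrt{m-1}$
solves~\eqref{eqn:h} with $\lambda=0$. The main point is that closed manifolds
cannot approximate it.

\begin{lem}
\label{lem:half}
Let $X=\bR^{n-1}\times Y$ be a $\mQ$-limit with $\lambda=0$ and $m>1$, where $Y$
is a union of rays from $o$. Then there is no ray on whose product with
$\bR^{n-1}$ we have $v=x_n/\sqrt{m-1}$.
\end{lem}

\begin{proof}
Suppose that there is one. We drop the index $i$ where possible, and allow
constants to depend on the limit $m$. On $M_i$ put $w=\sqrt{m-1}\,v$.
By~\eqref{eqn:case}, $|\nabla w|\leq1$. Let $z_i$ converge to the vertex of $X$,
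let $y=y_i$ minimize $w+\frac1{20}d(\cdot,z_i)$, and put $s=s_i=w(y)$. Then
$s_i\to0$, the points $y_i$ converge to the vertex, and
\begin{equation}
\label{eqn:w}
s/2\leq w\leq11s\qquad\text{on }B(y,10s).
\end{equation}

Give $M\times(\bR/2\pi\mathbb Z)$ the metric $\hat h=h+w^2d\alpha^2$. On
$\Omega=\{0<\alpha<\pi\}$ put $\hat w=w\sin\alpha$ and
$\hat\mm=\hat w^{m-1}\dvol_{\hat h}$. The warped product formulae give
\begin{equation}
\label{eqn:hat}
\Ric_{\hat h}-(m-1)\hat w^{-1}\nabla^2\hat w=\lambda\hat h .
\end{equation}
Indeed, the horizontal part is the first equation of~\eqref{eqn:h}, and the mixed
part vanishes. The vertical part is
$w\Delta w+(m-1)|\nabla w|^2+\lambda w^2=m-1$, which is the second equation.

Consider a unit speed geodesic from $\hat y=(y,0)$ whose initial direction $\xi$
has vertical component $\xi_0$. Along it, $w^2\dot\alpha=s\xi_0$. While it
minimizes, $\alpha$ varies by at most $\pi$, since otherwise we could shorten it
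by going around the circle the other way. So the minimizing geodesics to points
of $\Omega$ have $\xi_0>0$ and stay in $\Omega$. Write
$\hat\mm=J(r,\xi)\,dr\,d\xi$ in polar coordinates. By~\eqref{eqn:hat} and the
Riccati inequality, $r^{1-N}J$ is nonincreasing in $r$. It tends to
$\xi_0^{m-1}$ as $r\to0$, so
\begin{equation}
\label{eqn:J}
J(r,\xi)\leq r^{N-1}\xi_0^{m-1}.
\end{equation}

Let $\Sigma$ be the set of directions with $\xi_0>0$ and cut time at most $10s$.
Let $U=B(y,s)\times(\pi-\frac1{200},\pi)$. A minimizing geodesic from $\hat y$
to a point of $U$ has length at most $(\pi+1)s<5s$. By~\eqref{eqn:w}, it
satisfies $3\leq20\xi_0$. If we continue it to length $10s$, then $\alpha$
increases by at least a further $5\xi_0/121>\frac1{200}$, and so exceeds $\pi$.
Its direction therefore lies in $\Sigma$. By~\eqref{eqn:lower} we have
$\hat\mm(U)\geq cs^N$, so~\eqref{eqn:J} gives
$\int_\Sigma\xi_0^{m-1}d\xi\geq c$. Using~\eqref{eqn:J} again, we obtain
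\begin{equation}
\label{eqn:loss}
\limsup_{i\to\infty}\hat\mm\big(B(\hat y,1)\cap\Omega\big)<\omega,\qquad
\omega:=\int_{\{\xi\in\bR^{n+1}\colon|\xi|<1,\ \xi_0>0\}}\xi_0^{m-1}d\xi .
\end{equation}

However, $B(\hat y,1)$ contains $B(y,1-\pi s)\times(0,\pi)$. The lower limit of
the measures of these sets is at least
\[ \int_{\{x\in\bR^n\colon|x|<1,\ x_n>0\}}x_n^m\,dx
 \int_0^\pi\sin^{m-1}\alpha\,d\alpha=\omega . \]
This contradicts~\eqref{eqn:loss}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
Suppose that $\dim Z>n-3$. By Lemma~\ref{lem:federer}, we may assume that
$\lambda=0$, $X=\bR^k\times Y$ and $Z=\bR^k\times\{o\}$, with $k\geq n-2$. The set
$\mS$ is invariant under the translations of $\bR^k$ and has dimension at most
$n-4$, so it is empty. Thus $Y\setminus\{o\}$ is a smooth cone of dimension one
or two, and $X\setminus Z$ is flat. Equations~\eqref{eqn:h} reduce to
\[ \nabla^2v=0,\qquad(m-1)|\nabla v|^2=1 . \]
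If $\dim Y=2$, then every geodesic whose $Y$-component is not radial is complete
in $X\setminus Z$. The positive affine function $v$ is constant along all these
geodesics, so $\nabla v=0$, a contradiction. If $\dim Y=1$, then $Y$ is a union
of rays. Since $v$ vanishes on $Z$, we get $m>1$ and $v=x_n/\sqrt{m-1}$ on each
half-space. This contradicts Lemma~\ref{lem:half}.
\end{proof}

\section{The Precompactness Theorem}
\label{sec:precpt}

We can now state the main result.

\begin{thm}
\label{thm:main}
Let $(M_i^n,g_i,1^{m_i}\dvol)$, $n\geq3$, be compact SMMS with characteristic
constant one which admit quasi-Einstein scales. Let $(M_i,g_i,f_i,m_i)$ be the
corresponding normalized solutions, and let $p_i$ minimize $f_i$. Suppose that
\[ m_i\to m\in(0,\infty]\qquad\text{and}\qquad\Theta_i\geq\theta>0 . \]
Then the following hold along a subsequence.
\begin{enumerate}
\item $(M_i,g_i,p_i)$ converges in the pointed Gromov--Hausdorff sense to a
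complete length space $M_\infty$, and $f_i\to f$ locally uniformly. Outside a
closed set $\mS$ with $\dim\mS\leq n-4$, the convergence is smooth and the limit
solves~\eqref{eqn:g}.
\item If $n=4$, then $\mS$ is discrete and the limit is a smooth orbifold
solution of~\eqref{eqn:g}. The same is true for $n\geq5$ if the Weyl tensors
satisfy $\sup_i\int_{B(p_i,r)}|W_i|^{n/2}<\infty$ for each $r$.
\item $M_\infty$ is compact if and only if $\Vol(M_i,g_i)$ is bounded.
\item If $m<\infty$, then the quasi-Einstein SMMS
$(M_i,h_i,v_i^{m_i}\dvol_{h_i})$ converge to a compact metric measure space, and
$v_i$ converges uniformly to a Lipschitz function. This convergence is smooth
outside a closed set of dimension at most $n-3$.
\end{enumerate}
\end{thm}

Let $A$ denote the weighted Weyl curvature of~\cite{Case}; its formula is
recalled in~\eqref{eqn:A} below.

\begin{cor}
\label{cor:case}
Let $(M_i^n,g_i,1^{m_i}\dvol)$, $n\geq4$, be compact SMMS with characteristic
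constant one and quasi-Einstein scales $u_i$, with $\int u_i^{-m_i-n}=1$. Suppose
that $m_i\to m\in(0,\infty]$, that $\olambda_i\geq C_1>0$, and that
$\int|A_i|^{n/2}\leq C_2$. Then a subsequence converges in the Cheeger--Gromov
sense to a compact orbifold with finitely many singular points, which has
characteristic constant one and admits a quasi-Einstein scale.

The bound on $\olambda_i$ may be weakened to $\Theta_i\geq C_1$. When $n=4$, the
bound on $A_i$ may be weakened to $\Vol(M_i,g_i)\leq C_2$.
\end{cor}

Several comments on these statements are in order.

1) The density bound is necessary. If conclusion (1) holds, then
$\liminf\int e^{-f_i}>0$. It does not follow from a curvature bound, even when
$n=4$: Ozuch~\cite{Ozuch} constructs Einstein four-manifolds with $\Ric=3g$,
fixed $\int|\Rm|^2$, and volume tending to zero.

2) The value $m=0$ cannot be admitted. Let $h$ be the product metric with
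$\Ric=h$ on $S^2\times S^{n-2}$, $n\geq4$, and let $v_t=\cosh t+x_3\sinh t$,
where $x_3$ is the height function of $S^2$. The metric $v_t^{-2}g_{S^2}$ has
curvature one, so~\eqref{eqn:h} holds with $m=0$ and $\lambda=1$. The quantities
$\Theta$, $\olambda$ and $\int|A|^{n/2}=\int|W|^{n/2}$ do not depend on $t$. But
$g_t$ is a warped product over the unit sphere whose warping function tends to
zero at one point and to infinity elsewhere. The diameters are bounded and the
number of disjoint balls of radius $1/4$ is not, so no subsequence converges. We
make no claim about sequences with $m_i>0$ and $m_i\to0$.

3) The manifolds must be compact. For $m>1$, hyperbolic space of curvature
$-1/(m-1)$ is a complete normalized solution, for which $h$ is a hemisphere. As
$m\to1$ its density tends to infinity, and there is no pointed limit.

4) The limit in (1) need not be compact, and the codimension in (4) is optimal.
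For $k,l\geq2$ with $k+l\leq8$, B\"ohm~\cite{Bohm} found Einstein warped products
on $S^{k+1}\times S^l$ which converge to the sine cone over $S^k\times S^l$. Their
bases satisfy our hypotheses with $n=k+1$ and $m=l$. The limit of the metrics
$h_i$ has two conical points, at which $v=0$. Hence $f_i$ is unbounded and
$M_\infty$ is not compact; this includes examples with $n=4$. The examples with
$k=2$, and their products with $S^{n-3}$, attain the dimension $n-3$ for $n=3$ and
for all $n\geq5$.

5) The codimension in (1) is attained by K\"ahler--Einstein surfaces which
degenerate to orbifolds~\cite{OSS}, and by their products with $S^{n-4}$ for
$n\geq6$.

6) When all $m_i=\infty$, conclusions (1) and (2) are known;
see~\cite{HM11,HM,HLW,LLW}. For solitons, conclusion (3) is closely related to the
volume growth estimate of Munteanu and Wang~\cite{MW}.

\subsection{Local Control of the Potential and the Volume}

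\begin{prop}
\label{prop:local}
A normalized solution with $m\in[\delta,\infty]$ and $\Theta\geq\theta$
satisfies
\[ -C\leq f(p)\leq0,\qquad|\nabla f|_g\leq C\big(1+d_g(p,\cdot)\big),\qquad
\Vol_gB_g(p,1)\geq c,\qquad\Theta\leq C, \]
where $c,C>0$ depend only on $n,\delta,\theta$. If $m\leq\delta^{-1}$, then
$\Vol_gB_g(x,1)\geq c$ for every $x\in M$.
\end{prop}

\begin{proof}
We may assume $\delta\leq1/2$. Suppose first that $m\leq\delta^{-1}$.
Theorem~\ref{thm:lip} and~\eqref{eqn:rho} give $|\nabla f|_g\leq C$ and
$v\leq C$, so $f\geq-C$. Lemma~\ref{lem:rho}(2) gives $\Theta\leq C$. For small
$c$, the ball $B_h(x,cv(x))$ lies in $B_g(x,1)$, and $v$ is comparable to $v(x)$
on it. Since $\dvol_g=v^{-N}\mm$, the volume bound follows
from~\eqref{eqn:lower}.

Suppose next that $m\geq2$. By~\eqref{eqn:case2}, $f\geq-n^2/2$ and
$|\nabla f|\leq\sqrt{2f+n^2}\leq n+d_g(p,\cdot)$. Thus on $B_g(p,1)$ the metrics
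$g$ and $h$ are uniformly equivalent, and $|\phi|+|\nabla\phi|\leq C$. Choose
$r_0(n)$ with $B_h(p,r_0)\subset B_g(p,1)$, and write $\mm=J\,dr\,d\xi$ in polar
coordinates for $h$ at $p$. By~\eqref{eqn:ww},
\[ J(r,\xi)\leq CJ(s,\xi)e^{Cr-r^2/2}\qquad\text{for }r_0/2\leq s\leq r_0\leq r. \]
Integration gives $\mm(M)\leq C\mm(B_h(p,r_0))$. The right side is at most
$C\Vol_gB_g(p,1)$, and it is also at most $C$ by~\eqref{eqn:ww}.
\end{proof}

\subsection{Controlling the Diameter}

\begin{prop}
\label{prop:diam}
A normalized solution with $m\in[\delta,\infty]$, $\Theta\geq\theta$ and
$\Vol(M,g)\leq V$ satisfies $\diam(M,g)\leq D(n,\delta,\theta,V)$.
\end{prop}

\begin{proof}
For $m$ in a bounded range this follows from the last statement of
Proposition~\ref{prop:local}. It therefore suffices to treat
$m\geq m_0(n,\theta,V)$. We work with the metric $h$. Since $f\geq-n^2/2$, we
have $\Vol_h(M)\leq C(n)V$. We claim that if $K\geq1$, $m\geq8K^2$, and
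$\phi(x)=K$ for some $x$, then
\begin{equation}
\label{eqn:slab}
\Vol_h(\Omega_K)\geq c(n,\theta,V)>0,\qquad\Omega_K:=\{K/2<\phi<2K\}.
\end{equation}

Put $\gamma=-L\phi-2\phi=m(e^{2\phi/m}-1)-2\phi\geq0$, so that
$\gamma(x)\leq1$. For $m=\infty$ we have $\gamma=0$. Otherwise~\eqref{eqn:h}
and~\eqref{eqn:case} give
\[ L\gamma=-2m(v^{-2}-1)^2+4mv^{-4}|\nabla v|^2
 \leq-16(v^{-2}-1)^2+8v^{-4}\leq16 . \]
Let $q$ be the heat kernel based at $x$. Then $G(t)=\int\gamma q\,d\mm$ lies in
$[0,17]$ for $t\leq1$. Set $E=\int\phi q\,d\mm$ and $\Psi=I-2E$. We have $E'=-b$
and $I-b=\Psi-G$, so Lemma~\ref{lem:heat} gives
\[ \Psi'\leq-2(\Psi-G)-\frac2n(\Psi-G)^2 . \]
Thus $\Psi'\leq-\Psi^2/2n$ whenever $\Psi\geq34$, and so $\Psi(t)\leq34+2n/t$
for $t\leq1$. Since $\Ric+\nabla^2\phi\geq h$, the logarithmic Sobolev inequality
of Bakry and \'Emery~\cite{BE} gives $H+\log\mm(M)\leq I/2$. Hence the
probability density $\sigma=qe^{-\phi}$ satisfies
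\begin{equation}
\label{eqn:entropy}
\int\sigma\log\sigma\,\dvol_h=H-E\leq17+\frac nt-\log\mm(M).
\end{equation}

Fix a smooth function $\chi\colon\bR\to[0,1]$ supported in $(1/2,2)$ with
$\chi(1)=1$. On $\Omega_K$ we have $|L\phi|+|\nabla\phi|^2\leq C(n)K$,
by~\eqref{eqn:case2} and $m\geq8K^2$. Hence $|L(\chi(\phi/K))|\leq C(n)$. At some
time $t=t(n)\leq1$ we therefore have $a:=\int_{\Omega_K}\sigma\,\dvol_h\geq1/2$.
Jensen's inequality on $\Omega_K$, and $\sigma\log\sigma\geq-1$ elsewhere, give
\[ \int\sigma\log\sigma\,\dvol_h\geq a\log\frac a{\Vol_h(\Omega_K)}-\Vol_h(M). \]
Together with~\eqref{eqn:entropy}, this proves~\eqref{eqn:slab}.

The sets $\Omega_{4^j}$ are disjoint, and $\min\phi\leq0$. So there is an integer
$j_0(n,\theta,V)$ such that $\max\phi<4^{j_0}$ whenever
$m\geq m_0:=8\cdot16^{j_0}$. For such $m$, the metrics $g$ and $h$ are uniformly
equivalent and $|\nabla\phi|\leq C$ on all of $M$. Along a minimizing
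$h$-geodesic, the second variation formula and $\Ric+\nabla^2\phi\geq h$ give
\[ \int\eta^2\leq(n-1)\int\eta'^2-2\int\eta\eta'\phi' . \]
With $\eta$ as in the proof of Lemma~\ref{lem:rho}(3), this bounds the length of
the geodesic.
\end{proof}

\subsection{Completion of the Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:local}, $|f_i|+|\nabla f_i|$ is uniformly bounded on
$B(p_i,r)$ for each $r$. By~\eqref{eqn:tilde}, the metrics $\tilde g_i$ have
uniformly bounded Ricci curvature there, and they are uniformly equivalent to
$g_i$. Volume comparison along chains of small balls carries the lower volume
bound at $p_i$ to every point of $B(p_i,r)$. It also bounds the volume and the
covering numbers of $B(p_i,r)$. Gromov's compactness theorem and the
Arzel\`a--Ascoli theorem now produce $M_\infty$ and $f$. Applying
Theorem~\ref{thm:ricci}(2) and Lemma~\ref{lem:smooth} on a countable cover by
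small $\tilde g_i$-balls proves (1).

The integral of $|W|^{n/2}$ is conformally invariant, and the Ricci curvature of
$\tilde g_i$ is locally bounded. So Theorem~\ref{thm:ricci}(3) applies under
either hypothesis of (2), and Lemma~\ref{lem:smooth} gives the conclusion.

If the volumes are bounded, then $M_\infty$ is compact by
Proposition~\ref{prop:diam}. Conversely, if $M_\infty$ is compact, then
$M_i=B(p_i,r)$ for a fixed $r$ and all large $i$, so the volumes are bounded.
This proves (3).

If $m<\infty$, then by~\eqref{eqn:rho} a subsequence of $(M_i,h_i,v_i)$ has a
$\mQ$-limit with $\lambda=1$. It is compact by the diameter bound. The convergence
is smooth outside the closed set $Z\cup\mS$ of Section~\ref{sec:zero}, so (4)
follows from Theorem~\ref{thm:lip} and Theorem~\ref{thm:zero}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:case}]
By~\eqref{eqn:energy}, $\Theta_i\geq C_1$. The normalization $\int u^{-N}=1$
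changes $f$ from ours by the constant $\frac{N-2}N\log\mm(M)$, which is bounded
by Proposition~\ref{prop:local}. By Theorem~\ref{thm:main}, it remains to bound
$\int|W|^{n/2}$ and $\Vol(M,g)$ in terms of $\int|A|^{n/2}$. We follow the proof
of~\cite[Lemma~6.11]{Case}. There is an orthogonal
decomposition~\cite[Proposition~6.7]{Case}
\begin{equation}
\label{eqn:A}
\begin{split}
A&=W+\frac m{(N-2)(n-2)}\Ric_0\wedge g+\kappa\,g\wedge g,\\
\kappa&=\frac m{2(N-1)(N-2)}\Big(\frac{m-1}{n(n-1)}R+1\Big),
\end{split}
\end{equation}
read as a limit when $m=\infty$. In particular $|W|\leq|A|$. Integrating the
second equation of~\eqref{eqn:g} gives $\int|\nabla f|^2\leq(N-2)\Vol(M)$. The
trace of the first equation then shows that the average of $R$ lies in $[n-1,n]$.
Use the lower bound if $m\geq1$ and the upper bound if $m<1$. In both cases the
average of $\kappa$ is at least $m/(2n(N-1))$. For $m\geq\delta$, H\"older's
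inequality gives $\Vol(M,g)\leq C(n,\delta)\int|A|^{n/2}$.
\end{proof}

\appendix
\section{Removing Isolated Singularities}

For Einstein metrics, the result below is due to Bando, Kasue and
Nakajima~\cite{BKN}. We include a proof for the system~\eqref{eqn:tilde}, valid
for every $m$. Let $n\geq4$ and $r=|x|$, and let $g_E$ be the Euclidean metric.
On forms with values in a fixed tensor bundle, put
$\mathcal D=d^\nabla+(d^\nabla)^\ast$.

\begin{lem}
\label{lem:dirac}
There are constants $\eps,C>0$ with the following property. Let $g$ be a smooth
metric on $\{0<r<2\}\subset\bR^n$ with $|g-g_E|+r^2|\Rm|\leq\eps$. If $T$ is a
smooth tensor-valued form with $|T|=O(r^{-2})$, then
\[ \sup_{r\leq1}r^{1/4}|T|\leq
 C\Big(\sup_{1/2\leq r\leq1}|T|+\sup_{r\leq1}r^{5/4}|\mathcal DT|\Big). \]
\end{lem}

\begin{proof}
Otherwise there are $g_j$ and $T_j$, with $\eps_j\to0$, for which the bracket is
at most one and the left side exceeds $j$. Put $w_j=r^{-1/4}+\eta_jr^{-5/2}$, with
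$\eta_j>0$ so small that $\sup_{r\leq1}|T_j|/w_j>j$. This supremum is attained at
a point $x_j$ with $0<|x_j|<1/2$. Dilate by $|x_j|^{-1}$, and normalize so that
$|T_j(x_j)|=1$. Then $|T_j|\leq r^{-1/4}+r^{-5/2}$ and
$|\mathcal DT_j|\leq r^{-5/4}/j$.

Along a subsequence, the metrics converge locally in $C^{1,\alpha}$, in harmonic
coordinates, to the flat metric on $\{0<r<r_\ast\}$ for some
$2\leq r_\ast\leq\infty$. By elliptic estimates, $T_j$ converges locally uniformly
to some $T\neq0$ with $\mathcal DT=0$. Since $5/2<n-1$, this equation holds across
the origin in the sense of distributions. The components of $T$ are therefore
harmonic on $\{r<r_\ast\}$. They tend to zero at infinity if $r_\ast=\infty$, and
they vanish for $r>r_\ast/2$ otherwise. In both cases $T=0$, a contradiction.
\end{proof}

\begin{prop}
\label{prop:removable}
Let $\tilde g$ be a continuous metric and $f$ a Lipschitz function near
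$0\in\bR^n$. Suppose that they are smooth and solve~\eqref{eqn:tilde} away from
$0$, and that $|\Rm|=o(r^{-2})$ and $|\nabla^2f|=O(r^{-1})$. Then $\tilde g$ and
$f$ extend smoothly across $0$ in suitable coordinates.
\end{prop}

\begin{proof}
We may assume $\tilde g(0)=g_E$. Lemma~\ref{lem:dirac} then applies to the dilated
metrics $g_s(x)=\tilde g(sx)$ for small $s$. The Bianchi identities
and~\eqref{eqn:tilde} give $|\mathcal D\Rm|\leq C|\nabla\Ric|=O(r^{-1})$, so
$|\Rm|=O(r^{-1/4})$. Hence $|\Rm_{g_s}|\leq o(1)r^{-1/4}$, where from now on
$o(1)$ refers to $s\to0$.

Let $y^a$ be the $g_s$-harmonic function on $\{r<2\}$ with boundary values $x^a$.
The coefficients of this divergence form equation converge uniformly to
constants, so $y^a\to x^a$ locally in $C^{3/4}$. Interior estimates on annuli give
$|dy^a|\leq Cr^{-1/4}$ and $|\nabla dy^a|\leq Cr^{-5/4}$ for $r\leq1$. They also
give $\nabla dy^a\to0$ and $\langle dy^a,dy^b\rangle\to\delta^{ab}$ on
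$\{1/2\leq r\leq1\}$. Regard $\nabla dy^a$ as a covector-valued one-form. The
Ricci identity gives $|\mathcal D\nabla dy^a|\leq C|\Rm|\,|dy^a|$, so
Lemma~\ref{lem:dirac} yields $|\nabla dy^a|\leq o(1)r^{-1/4}$. Integrating along
rays, we find that $\langle dy^a,dy^b\rangle=\delta^{ab}+o(1)$ on $\{0<r\leq1\}$.

Fix a small $s$. The map $y$ is uniformly close to the identity, and it is a
local diffeomorphism on the connected set $\{0<r<1\}$. By degree theory, every
value near $y(0)$ and different from it has exactly one preimage. It follows that
$y$ is a homeomorphism near $0$. In the coordinates $y$, the first derivatives of
the metric are $O(|y-y(0)|^{-1/4})$, so the metric lies in $W^{1,3n}$. These
coordinates are harmonic, and the elliptic system~\eqref{eqn:tilde} holds weakly
across the point $y(0)$. Hence the metric and $f$ lie in
$W^{2,3n/2}\subset C^{1,1/3}$, and Schauder estimates show that they are smooth.
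\end{proof}

In the application, the group $\Gamma$ acts by isometries of the extended metric.
It therefore acts linearly in normal coordinates, which provide the orbifold
chart.

\end{document}
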